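\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,vlined]{algorithm2e}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Av}{\mathit{Av}}

\begin{document}

\title{Deciding the finiteness of the number of simple structures in a wreath-closed class takes linear time in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassino, Bouvel, Pierrot and Rossin showed that time $\Oh(n\log n)$ suffices to decide whether a wreath-closed permutation class, given by its basis, has finitely many simple permutations. We solve the same problem for relational structures over any fixed finite signature, of any arity, in time linear in the size of the relation tables of the basis. This covers graphs, digraphs, tournaments, posets, uniform hypergraphs and permutations of any dimension. The algorithm rests on a description, valid in every arity, of the patterns that large simple structures cannot avoid. For classes that need not be wreath-closed, we prove that the problem is coNP-complete in every signature with a non-unary relation.
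\end{abstract}

\section{Introduction}

Permutations, graphs and more general relational structures are built by substitution from the \emph{simple} (or prime) ones. A class with finitely many simple members is therefore highly structured. For permutations, Albert and Atkinson \cite{AA05} proved that such a class has an algebraic generating function. It is thus natural to ask how fast this finiteness property can be tested on a class $\Av(B)$ given by a finite set $B$ of excluded patterns.

For permutations, decidability is due to Brignall, Ru\v{s}kuc and Vatter \cite{BRV08}. It relies on a theorem of Brignall, Huczynska and Vatter \cite{BHV08}: a large simple permutation contains a long proper pin sequence, parallel alternation or wedge simple permutation. Bassino, Bouvel, Pierrot and Rossin \cite{BBPR10} obtained time $\Oh(n\log n)$, where $n$ is the total length of $B$, when the class is wreath-closed, that is, when the elements of $B$ are simple. For arbitrary $B$ they later reached $\Oh(n\log n+s^{2k})$, where $B$ contains $k$ pin-permutations of length at most $s$ \cite{BBPR15}. For graphs, the unavoidable patterns were found by Chudnovsky, Kim, Oum and Seymour \cite{CKOS16}; see also \cite{OPZ22}. Brignall, Choi, Jeong and Oum \cite{BCJO19} deduced a decision procedure that is doubly exponential in the order of the excluded graphs, and suggested that a much faster one might exist.

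In this article we remove from the theorem of \cite{BBPR10} the hypothesis that the structures are permutations, and we obtain a linear running time. For every finite signature, of maximum arity $r$, we decide in time $\Oh(\sum_{\beta\in B}|\beta|^r)$ whether a wreath-closed class $\Av(B)$ has finitely many simple members (Theorem~\ref{thm:main}). This is the size of the tables that describe $B$. We know of no earlier polynomial bound, even for graphs. Permutations given as words, rather than as tables, can also be treated in linear time (Remark~\ref{rem:perm}). Unless $\mathrm P=\mathrm{NP}$, the remaining hypothesis cannot be dropped: for arbitrary $B$ the problem is coNP-complete (Theorem~\ref{thm:conp}).

We keep the strategy of \cite{BRV08,BBPR10}, and in particular the idea from \cite{BBPR10} of turning the containment of a simple pattern into a factor relation between words. Its ingredients, namely the explicit list of unavoidable families and the geometry of pins, are specific to permutations and have to be replaced.

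Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:unavoidable} shows that the unavoidable patterns are \emph{chains}, which generalize pin sequences, and the patterns of finitely many \emph{arrays}, which generalize alternations. Section~\ref{sec:words} encodes chains by words, and Section~\ref{sec:algo} presents the algorithm. Arbitrary bases are treated in Section~\ref{sec:general}.

\section{Background}\label{sec:background}

\subsection{Definitions}

We fix a finite relational signature $\tau$ of maximum arity $r\ge2$. (If all relations are unary, simple structures have at most two points.) Structures are nonempty and are counted up to isomorphism. A set of points is identified with the substructure it induces. The \emph{type} of a point is the isomorphism type of its one-point substructure.

A finite structure $\beta$ is a \emph{pattern} of $A$ if it is isomorphic to a substructure of $A$. A \emph{class} is a set of finite structures closed under taking patterns, and $\Av(B)$ is the class of those with no pattern in $B$. Input structures are given by the truth tables of their relations, so the size of $B$ is of order
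\[
\|B\|=\sum_{\beta\in B}|\beta|^r .
\]
We work in the usual RAM model. All implied constants depend on $\tau$ only.

A \emph{context} $C$ is a relation symbol in which all arguments but one are filled with points, not necessarily distinct, called its \emph{entries}. We write $C(u)$ for the truth value obtained by putting $u$ in the free argument. If $C(u)\ne C(v)$, we say that $C$, and also each entry of $C$, \emph{separates} $u$ from $v$. A separation that holds in a substructure holds in the whole structure.

A \emph{block} is a set $X$ such that no point outside $X$ separates two points of $X$. Equivalently, in a tuple with an entry outside $X$, the entries in $X$ may be replaced by any points of $X$ without changing truth values. A structure is \emph{simple} if it has no proper block with two or more points. These are the definitions of \cite{BRV11}. They give the usual notions for graphs, and for permutations viewed as pairs of linear orders.

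As in \cite{BBPR10}, we call $\Av(B)$ \emph{wreath-closed} when $B$ consists of simple structures. If all points have the same type, these are the classes closed under substitution. Graphs, tournaments, posets, $r$-uniform hypergraphs and $d$-tuples of linear orders are each defined by finitely many simple excluded patterns, which can be added to $B$.

\begin{lem}\label{lem:sep}
Suppose that $z$ separates $u$ from $v$.
\begin{itemize}
\item[a.] For every point $o$, the point $z$ separates $u$ from $o$ or $v$ from $o$.
\item[b.] If $z'$ does not separate $u$ from $v$, then $u$ or $v$ separates $z$ from $z'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z$ be an entry of $C$, with $C(u)\ne C(v)$. One of these values differs from $C(o)$, which gives~a. For b, replace one occurrence of $z$ in $C$ by $z'$. The new context satisfies $C'(u)=C'(v)$, so $C(u)\ne C'(u)$ or $C(v)\ne C'(v)$. Now regard the modified argument as the free one.
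\end{proof}

By part a, a union of blocks with a common point is a block. The intersection of a block with a substructure is a block of that substructure. For a point $o$ of $A$, let $D_o$ be the digraph on $A-o$ with an arc $v\to z$ whenever $z$ separates $v$ from $o$. It is computed in time $\Oh(|A|^r)$. A set containing $o$ is a block exactly when no arc of $D_o$ leaves it.

Let $N(X)$ be the union of $X$ and of the points that separate two points of $X$. The smallest block containing $X$ is $\cl(X)=\bigcup_s N^s(X)$. For $u\ne v$, let $\delta(u,v;z)$ be the least $s$ with $z\in N^s(u,v)$. If $\delta(u,v;z)=m-1\ge1$, then Lemma~\ref{lem:sep}a yields a \emph{geodesic} $x_0=u,x_1=v,x_2,\dots,x_m=z$. This means that for $i\ge2$ we have $\delta(u,v;x_i)=i-1$ and $x_i$ separates $x_{i-1}$ from $x_0$. Since $x_i$ separates no two of $x_0,\dots,x_{i-2}$, it separates $x_{i-1}$ from each of them. Choosing one context for each step, we see that an inequality $\delta(u,v;z)\le s$ is \emph{witnessed} by $u$, $v$ and at most $s(r-1)$ further points: it holds in every substructure that contains them.

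A set $T$ of at least three points is \emph{tight} if $T\subseteq\cl(u,v)$ for all distinct $u,v\in T$. The following form of the substitution decomposition lets us look for tight sets instead of simple structures.

\begin{lem}\label{lem:tight}
Let $T$ be tight in a finite or infinite structure. For $u,v\in\cl(T)$, write $u\sim v$ if $T\not\subseteq\cl(u,v)$. Then $\sim$ is an equivalence relation whose classes are blocks. Any set $S$ of representatives is a simple structure with at least $|T|$ points.
\end{lem}

\begin{proof}
A block not containing $T$ has at most one point of $T$. The union of two intersecting such blocks is a block with at most two points of $T$, so it does not contain $T$. Hence $\sim$ is transitive. The class of $u$ is the union of the blocks $\cl(u,v)$ with $v\sim u$, so it is a block. The points of $T$ are pairwise inequivalent.

Let $X$ be a block of $S$ with $|X|\ge2$, and let $\hat X$ be the union of the corresponding classes. Suppose that a context with an entry outside $\hat X$ separates two points of $\hat X$. Its entries lie in $\cl(T)$, and both tuples involved meet at least two classes. Replacing each point by its representative therefore preserves their values, which contradicts the choice of $X$. So $\hat X$ is a block. It has two inequivalent points, hence it contains $T$ and $\cl(T)$. Thus $X=S$.
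\end{proof}

\subsection{Some known results}

Besides Ramsey's theorem and K\"onig's lemma, we use three results on words over a fixed finite alphabet. A factor is contiguous, whereas a subword need not be.

\begin{theo}[\cite{AC75}]\label{thm:ac}
Given a finite set of words, a complete deterministic automaton for the words having one of them as a factor can be built in time linear in their total length.
\end{theo}

\begin{theo}[\cite{Bu60}]\label{thm:mso}
Every language of finite words definable in monadic second-order logic is regular.
\end{theo}

\begin{theo}[\cite{Hi52,ACBJ04}]\label{thm:ideal}
Every language closed under taking subwords is a finite union of products $L_1\cdots L_q$, where each $L_i$ is $\{\varepsilon,a\}$ for a letter $a$, or $\Sigma^*$ for a set $\Sigma$ of letters. In particular it is regular.
\end{theo}

\section{Unavoidable patterns in simple structures}\label{sec:unavoidable}

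As in \cite{BHV08,CKOS16}, we distinguish two cases, according to whether or not $\delta$ is bounded.

\subsection{Chains}

Set $w=2r+2^{|\tau|}$. In the next definition, layers of at most $w$ points take the place of pins.

\begin{defi}
A \emph{chain} of length $m\ge2$ is a structure $A$ partitioned into layers $X_0,\dots,X_m$ of at most $w$ points each, for which there exist points $x_i\in X_i$ satisfying the following conditions. Here $o=x_0$ and $P_i=X_0\cup\dots\cup X_i$.
\begin{itemize}
\item[(L1)] $N(P_0)\subseteq P_1$, and $N(P_i)=P_{i+1}$ for $1\le i<m$.
\item[(L2)] For $1\le i<m$, the point $x_{i+1}$ separates $x_i$ from $o$.
\item[(L3)] For $2\le i<m$, every $v\in X_i$ separates $x_{i-1}$ or $x_i$ from $o$, and is separated from $o$ by $x_i$ or $x_{i+1}$.
\item[(L4)] For $2\le i<m$ and $y\in X_i$, the structure $A-y$ has a block $Y$ with $P_{i-2}\subseteq Y\subseteq P_{i+1}$.
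\item[(L5)] Every point has the same type as some point of $X_0$.
\end{itemize}
\end{defi}

Condition (L4) is automatic when layers are single points. In general it will force a simple pattern to use whole layers.

\begin{lem}\label{lem:local}
Assume (L1)--(L4).
\begin{itemize}
\item[a.] In a tuple with an entry in $X_j$, the entries in $P_{j-2}$ may be replaced by any points of $P_{j-2}$ without changing truth values.
\item[b.] Let $j\ge2$, $i\in\{j-1,j\}$ and $i<m$. If $z\in X_j$ separates $v\in X_i$ from $o$, then for every $u\in P_{j-2}$ it separates $v$ from $u$ in $\{u\}\cup X_{j-1}\cup\dots\cup X_{i+1}$.
\item[c.] If $1\le a<b\le m$ and $o\in X_0'\subseteq P_{a-1}$, then the substructure with layers $X_0',X_a,\dots,X_b$ satisfies (L1)--(L4).
\end{itemize}
\end{lem}

\begin{proof}
Part a holds because $X_j$ is disjoint from $N(P_{j-2})$. In b, the entries of a separating context lie in $N(P_i)=P_{i+1}$. By a, we may replace $o$ and all entries in $P_{j-2}$ by $u$.

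For c, observe that by (L1) and Lemma~\ref{lem:sep}a, every point of $X_{i+1}$ with $i\ge1$ separates a point of $X_i$ from $o$. By b, these separations and those required in (L2) and (L3) survive in the substructure. No new separation appears there, and blocks restrict to blocks.
\end{proof}

In particular, the layers $X_0,X_a,\dots,X_b$ of a chain $A$ form a chain. We call it the \emph{subchain} $A[a,b]$.

\begin{lem}\label{lem:deep}
If $\delta$ takes arbitrarily large finite values on the members of a class, then the class contains arbitrarily long chains.
\end{lem}

\begin{proof}
Take a member in which $\delta(o,x;z)$ is large and finite. Let $A$ be a minimal substructure that contains $o,x,z$ and in which $z\in\cl(o,x)$. Passing to $A$ does not decrease $\delta(o,x;z)$. In $A$, define layers by $P_0=\{o\}$, $P_1=\{o,x\}$ and $P_{i+1}=N(P_i)$, and take a geodesic $x_0=o,x_1=x,\dots,x_m=z$. For $2\le j\le m$, choose a context $C_j$ that has $x_j$ as an entry and separates $x_{j-1}$ from $o$, with as many occurrences of $o$ as possible.

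Let $v\notin\{o,x_j\}$ be an entry of $C_j$. Replacing one occurrence of $v$ by $o$ destroys the separation, so it changes $C_j(x_{j-1})$ or $C_j(o)$. Therefore
\begin{equation}\label{eq:essential}
x_j\text{ separates $v$ from $o$, using only $o$, $x_{j-1}$ and entries of $C_j$.}
\end{equation}
It follows that $v\notin P_{j-2}$. So the entries of $C_j$ lie in $\{o\}\cup X_{j-1}\cup X_j$. By minimality of $A$, every point other than $o$ and $x$ is an entry of some $C_j$. Thus $A=P_m$, and for $i\ge2$ every point of $X_i$ is an entry of $C_i$ or $C_{i+1}$. This gives $|X_i|\le2(r-1)$. Conditions (L1) and (L2) hold by construction, and (L3) follows from (L2) and \eqref{eq:essential}.

For (L4), let $y\in X_i$ with $2\le i<m$, and let $Y$ be $\cl(o,x)$ computed in $A-y$. By minimality, $z\notin Y$. For $j\le i-1$ and for $j\ge i+2$, the point $y$ is neither $x_{j-1}$ nor an entry of $C_j$. Hence $Y$ contains the entries of $C_2,\dots,C_{i-1}$, and so $P_{i-2}\subseteq Y$. A point of $Y\setminus P_{i+1}$ would be an entry of some $C_j$ with $j\ge i+2$. By \eqref{eq:essential}, $Y$ would contain $x_j$, and then $x_{j+1},\dots,x_m=z$. So $Y\subseteq P_{i+1}$.

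Finally, there are at most $2^{|\tau|}$ types. If $m$ is large, there are thus $a\ge1$ and $b$, with $b-a$ large, such that $P_{a-1}$ and $P_b$ contain the same types. Let $X_0'\ni o$ consist of one point of $P_{a-1}$ of each of these types, and apply Lemma~\ref{lem:local}c.
\end{proof}

The next lemma says that blocks spread in both directions along complete layers.

\begin{lem}\label{lem:spread}
Let $S$ be a substructure of a chain containing $X_a\cup\dots\cup X_b$, where $a\ge1$. Let $M$ be a block of $S$ that meets both $X_j$ and $P_{j-2}$, where $a<j\le b-2$. Then $X_i\subseteq M$ for $a+4\le i\le b-1$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:local}b throughout to transfer separations to $S$. By (L2),
\begin{equation}\label{eq:up}
\text{if $a\le i<b$, $x_i\in M$ and $M$ meets $P_{i-1}$, then $x_{i+1}\in M$.}
\end{equation}
By (L3), $M$ contains $x_j$ or $x_{j+1}$, hence it contains $x_{j+1},\dots,x_b$. Let $h\ge a$ be least with $x_h,\dots,x_b\in M$, so that $h<b$.

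Suppose that $h\ge a+3$, and let $p\in\{x_{h-3},x_{h-2}\}$. In $S$, the point $x_h$ separates $x_{h-1}$ from $p$, whereas $x_b$ does not, by (L1). By Lemma~\ref{lem:sep}b, $x_{h-1}$ or $p$ separates $x_h$ from $x_b$, and so lies in $M$. As $x_{h-1}\notin M$, both $x_{h-3}$ and $x_{h-2}$ lie in $M$. Now \eqref{eq:up} gives $x_{h-1}\in M$, a contradiction.

Thus $x_{a+2},\dots,x_b\in M$. For $a+4\le i\le b-1$, by (L3) each point of $X_i$ separates $x_{i-1}$ or $x_i$ from $x_{a+2}$ in $S$, so it belongs to $M$.
\end{proof}

\begin{rem}\label{rem:chain}
Taking $a=1$ and $b=m$, we see that in a long chain $A$ the points $x_i$ with $i$ even and $6\le i\le m-2$ form a tight set of $A-X_0$. By Lemma~\ref{lem:tight}, $A-X_0$ has a simple pattern with at least $m/2-4$ points.
\end{rem}

\subsection{Arrays}

\begin{defi}
An \emph{array} is a structure on a disjoint union $F\cup(K\times\mathbb Q)$, with $F$ and $K$ finite and $K\ne\emptyset$, with the following property. Every increasing bijection of $\mathbb Q$, acting on the second coordinate and fixing $F$ pointwise, is an automorphism. These automorphisms are the \emph{shifts}. The sets $\{k\}\times\mathbb Q$ are the \emph{columns}, the \emph{index} of $(k,t)$ is $t$, and the \emph{width} is $|F|+|K|$. The array is \emph{tight} if one of its columns is tight.
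\end{defi}

These are Pouzet's almost multichainable structures (see \cite{OPZ22}), indexed by $\mathbb Q$. The value of a tuple depends only on its entries in $F$, the columns of its other entries and the relative order of their indices. So there are finitely many arrays of each width. We write $v_t$ for the point of index $t$ in a column $v$.

\begin{lem}\label{lem:ramsey}
Suppose that a class has infinitely many simple members, and that $\delta\le d$ on all of them. Then it contains all patterns of some simple array.
\end{lem}

\begin{proof}
Let $A$ be a large simple member, and put $S_1=A$. While $|S_i|\ge2$, pick distinct $u,v\in S_i$. As $\{u,v\}$ is not a block, they are separated by a context $C_i$ with an entry $z_i\notin\{u,v\}$. The value of $C_i$ splits $S_i$ into two parts. Let $S_{i+1}$ be a largest part, and let $a_i$ be the one of $u,v$ in the other part. We obtain at least $\log_2|A|$ distinct points $a_i$ such that $a_i\ne z_i$ and $C_i$ separates $a_i$ from $a_j$ for all $j>i$.

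Fix distinct points $p,q$. Let $G_i$ be a tuple that starts with $a_i$ and lists $p$, $q$, the entries of $C_i$, and witnesses for $p,q\in\cl(a_i,z_i)$ and for $a_i\in\cl(p,q)$. Allowing repetitions, these tuples have a common length that depends only on $d$ and $r$. For $i<j$ and any $l$, a block of $G_i\cup G_j\cup G_l$ containing $a_i$ and $a_j$ contains $z_i$, then $p$ and $q$, and then $a_l$.

For each $s\le\max(r,3)$, colour $i_1<\dots<i_s$ by the equalities and relations that hold in the concatenation $G_{i_1}\cdots G_{i_s}$. By Ramsey's theorem, as $A$ varies we find arbitrarily long homogeneous subsequences, all with the same colours. If two different tuples of such a subsequence share a point, then homogeneity on three indices shows that the coordinates concerned are constant along the subsequence. The colours thus define an array: the constant coordinates give $F$ and the others, up to repetition, give the columns. Its patterns lie in the class, and the column $T$ of the $a_i$ is tight.

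Apply Lemma~\ref{lem:tight} to $T$. Shifts preserve $\cl(T)$ and $\sim$. If $(k,s)\sim(k',s')$ with $s\ne s'$, then a shift fixing $s'$ and moving $s$ shows that two points of column $k$ are equivalent, and hence that all are. So each class of $\sim$ either lies within some $K\times\{s\}$, or contains a point of $F$ or a whole column. The classes of the second kind are finite in number and invariant under shifts. Represent them arbitrarily, by a set $F'$. Represent each class of the first kind by its point in the least column, for a fixed order on $K$. The latter representatives form a union of columns.

The resulting structure is infinite and simple. It is an array with $F'$ in place of $F$, because the value of a tuple meeting at least two classes depends only on the classes of its entries.
\end{proof}

The width of this array depends on $d$, and hence on the class. The next lemma removes this dependence, so that the algorithm has only a fixed list of arrays to examine.

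\begin{lem}\label{lem:narrow}
Every simple array contains a tight array of width at most $13r$.
\end{lem}

\begin{proof}
Call a point \emph{exterior} if it lies in $F$ or has its index outside $[0,1]$. For an exterior point $z$, there is a shift that fixes $z$ and maps $[0,1]$ to a disjoint interval. In the first two steps, $x\mapsto x'$ denotes such a shift.

\emph{Step 1: there are a column $v$ and an exterior point $z$ with $\delta(v_0,v_1;z)\le2$.}
Take any column $a$, an exterior $z$ minimizing $\delta(a_0,a_1;z)$, and a geodesic $x_0=a_0,x_1=a_1,\dots,x_m=z$. We may assume $m\ge4$. The points $x_0,\dots,x_{m-1}$ have indices in $[0,1]$. Transporting the minimality of $z$ by the shift gives $\delta(x_0',x_1';x_{m-1})\ge m-1$. So $x_{m-1}$ does not separate $x_{m-2}'$ from $x_{m-3}'$. It does separate $x_{m-2}$ from $x_{m-3}$. By Lemma~\ref{lem:sep}a, it separates $y$ from $y'$ for some $y\in\{x_{m-3},x_{m-2}\}$. Since $z$ separates $x_{m-1}$ from $y$, we get $\delta(y,y';z)\le2$. The points $y\ne y'$ lie in one column, and if $z$ has an index then theirs lie strictly on the same side of it. A further shift takes their indices to $0$ and $1$.

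\emph{Step 2: up to reversing $\mathbb Q$, we have $\delta(v_0,v_1;v_{-1})\le4$.}
Take a geodesic $x_0=v_0,x_1=v_1,\dots,x_m=z$ with $m\le3$. It suffices to find two points of $v$ that reach, in at most four steps, a point of $v$ not between them. We are done if $\delta(x_0',x_1';x_0)\le2$. Otherwise, for $2\le i\le m$, the point $x_i'$ separates $x_{i-1}'$ from $x_0'$ and $x_0$ does not. By Lemma~\ref{lem:sep}b, $x_{i-1}'$ or $x_0'$ separates $x_i'$ from $x_0$. We start from $x_m'=z\in N^2(x_0,x_1)$ and apply this at most twice. This places $x_0'$ or $x_1'$ in $N^4(x_0,x_1)$.

\emph{Step 3: $\delta(v_0,v_1;v_2)\le9$.}
Put $\lambda(y)=\delta(v_0,v_1;y)$ and $\ell=\lambda(v_2)$, and assume $\ell\ge5$. Using shifts, $\lambda(v_3)=\lambda(v_4)=\delta(v_2,v_3;v_4)=\ell$. Let $Z_s=N^s(v_2,v_3)$, and let $\mu_s$ be the minimum of $\lambda$ on $Z_s$. Then $\mu_0=\ell$, and $\mu_4=0$ by Step~2. So there is a first $s\le3$ with $\mu_{s+1}\le\mu_s-2$, and it satisfies $\mu_s\ge\ell-3$.

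Some $y$ with $\lambda(y)\le\mu_s-2$ separates two points $u_1,u_2\in Z_s$. Let $\tilde y$ be any point with $\lambda(\tilde y)\le\mu_s-2$. Neither $u_1$ nor $u_2$ separates $y$ from $\tilde y$, because $\lambda(u_1),\lambda(u_2)\ge\mu_s$. By Lemma~\ref{lem:sep}b, $\tilde y$ separates $u_1$ from $u_2$. Hence $Z_4\supseteq N^{\ell-5}(v_0,v_1)$, and $Z_9\supseteq N^{\ell}(v_0,v_1)\ni v_4$. Thus $\ell\le9$.

Now keep only the column $v$ and the columns and points of $F$ that contain witnesses for Steps 2 and~3. The width is at most $1+13(r-1)$. In this array, a block containing $v_s$ and $v_t$ with $s<t$ contains $v_u$ for all $u<s$ and all $u>t$. The same fact, applied to $v_{s-1}$ and $v_s$, shows that it contains the whole column.
\end{proof}

\begin{theo}\label{thm:unavoidable}
A class has infinitely many simple members if and only if it contains arbitrarily long chains, or all patterns of some tight array of width at most $13r$.
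\end{theo}

\begin{proof}
The condition is necessary by Lemmas~\ref{lem:deep}, \ref{lem:ramsey} and~\ref{lem:narrow}. Conversely, long chains have large simple patterns by Remark~\ref{rem:chain}. In a tight array, a large finite part of the tight column is tight in the finite substructure formed by its witnesses, and Lemma~\ref{lem:tight} applies.
\end{proof}

\section{Pattern containment and chain words}\label{sec:words}

A \emph{numbering} of a chain is a linear order on each layer. The \emph{word} of a numbered chain $A$ is $e_2\cdots e_m$, where the letter $e_i$ is the isomorphism type of the numbered subchain $A[i-1,i]$. The alphabet is finite, and the word of $A[a,b]$ is the factor $e_{a+1}\cdots e_b$.

The word determines $A$. A tuple of $P_1$ is read in $e_2$. By Lemma~\ref{lem:local}a, a tuple whose highest layer is $X_j$ with $j\ge2$ is read in $e_j$, after replacing its entries in $P_{j-2}$ by the first point of $X_0$.

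A chain may have exponentially many words. We call a word \emph{canonical} if it is lexicographically least among those obtained by renumbering $X_1,\dots,X_m$. Every chain has a canonical word.

\begin{lem}\label{lem:regular}
The words of chains form a regular language, and so do the canonical words.
\end{lem}

\begin{proof}
Consider a word whose letters agree on the sizes of their common layers. The reading rule above defines a structure with boundedly many points per position, whose relations are first-order definable in the word. Monadic second-order logic can express that this structure satisfies (L1)--(L5) for some points $x_i$ and has the given letters. A renumbering is a labelling of the positions by bounded data, and each new letter depends on the old letter and two consecutive labels. So minimality is expressible too, and Theorem~\ref{thm:mso} applies.
\end{proof}

\begin{defi}
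A \emph{frame} of a structure $\beta$ is a chain, of length $m$ say, together with an embedding of $\beta$ whose image contains $X_i$ for $4\le i\le m-2$. Its \emph{foot} is the set of points of $\beta$ that are sent into the layers $X_i$ with $i\le5$.
\end{defi}

A frame of $\beta$ has length at most $|\beta|+5$, and its foot has at most $6w$ points.

\begin{lem}\label{lem:frame}
A simple structure $\beta$ is a pattern of a chain $A$ if and only if some subchain of $A$ is a frame of $\beta$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Conversely, let $S$ be a copy of $\beta$ in $A$. If $|S|=1$, take $A[1,2]$ and use (L5). Otherwise let $i$ be least with $|S\cap P_i|\ge2$, and let $X_j$ be the highest layer meeting $S$. Suppose that $y\in X_l\setminus S$ with $i+2\le l\le j-2$. The block of $A-y$ given by (L4) meets $S$ in at least two points and misses $X_j$. This contradicts simplicity. So $S$ contains $X_l$ for $i+2\le l\le j-2$.

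If $i\ge2$ and $S$ has a point in $P_{i-2}$, then this is its only point in $P_{i-1}$. By (L5) and Lemma~\ref{lem:local}a, it can be replaced by a point of $X_0$ of the same type. Then $A[\max(i-1,1),\max(j,2)]$ is a frame of $\beta$.
\end{proof}

A factor of a canonical word need not be canonical, but it has only boundedly many possible forms. Given a chain $Q$, choose a numbering of its layer $X_0$ and a nonempty set $H$ of numberings of its layer $X_1$. Take the least word of $Q$ that uses this numbering of $X_0$ and a numbering of $X_1$ from $H$. Let $W(Q)$ be the set of the $\Oh(1)$ words obtained from all these choices.

\begin{lem}\label{lem:canonical}
If $e_2\cdots e_m$ is a canonical word of $A$, then $e_{a+1}\cdots e_b\in W(A[a,b])$ for all $1\le a<b\le m$. The set $W(Q)$ can be computed from any word of $Q$ in linear time.
\end{lem}

\begin{proof}
Keep the numbering of $X_0$. Let $H$ consist of the numberings of $X_a$ that extend to numberings of $X_1,\dots,X_a$ giving the prefix $e_2\cdots e_a$. (For $a=1$ there is no constraint.) Any numbering of $X_a,\dots,X_b$ that starts in $H$ extends to a numbering of $A$ with this prefix. So it cannot give a word smaller than $e_{a+1}\cdots e_b$.

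To compute a least word, proceed from left to right. Maintain the set of numberings of the current layer that are compatible with the prefix written so far, and write the least letter that one of them allows. Each step takes constant time.
\end{proof}

Let $E(\beta)$ be the union of the sets $W(Q)$ over all frames $Q$ of $\beta$.

\begin{theo}\label{thm:factor}
Let $\beta$ be simple and let $e$ be a canonical word of a chain $A$. Then $\beta$ is a pattern of $A$ if and only if $e$ has a factor in $E(\beta)$.
\end{theo}

\begin{proof}
If $\beta$ is a pattern of $A$, apply Lemmas~\ref{lem:frame} and~\ref{lem:canonical}. Conversely, a factor of $e$ in $E(\beta)$ is a word both of a subchain of $A$ and of a frame of $\beta$. These two chains are then isomorphic.
\end{proof}

\section{From the finiteness problem to a linear algorithm}\label{sec:algo}

Theorems~\ref{thm:unavoidable} and~\ref{thm:factor} lead to Algorithm~\ref{alg:main}. The list of arrays and the automata of Lemma~\ref{lem:regular} depend only on $\tau$, and are part of the algorithm.

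\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a finite set $B$ of simple structures}
\Output{whether $\Av(B)$ has finitely many simple members}
\ForEach{tight array $G$ of width at most $13r$}{
\lIf{no $\beta\in B$ is a pattern of $G$}{\Return false}}
compute $E(\beta)$ for each $\beta\in B$\;
build an automaton for the canonical words with no factor in $\bigcup_{\beta\in B}E(\beta)$\;
\Return whether its language is finite\;
\caption{Testing a wreath-closed class}\label{alg:main}
\end{algorithm}
\medskip

We show in turn that $E(\beta)$ can be computed, and that $\beta$ can be tested against an array, in time $\Oh(|\beta|^r)$.

\subsection{Computing the frames}

\begin{lem}\label{lem:foot}
Let $\beta$ be any structure on $n$ points, and let $Z$ be a set of at most $6w$ of them. Up to isomorphism, $\beta$ has $\Oh(1)$ frames with foot $Z$. They can be listed, each by a word and an embedding, in time $\Oh(n^r)$.
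\end{lem}

\begin{proof}
Frames of length $m\le10$ have bounded size and are found by exhaustive search. In a longer frame, identify $\beta$ with its image. Then $X_4\cup X_5\subseteq Z$. By (L1) and Lemma~\ref{lem:local}b, the operator $N$ of $\beta$ maps $\beta\cap P_i$ to $\beta\cap P_{i+1}$ for $5\le i\le m-3$. So $X_6,\dots,X_{m-2}$ are the successive levels of a breadth-first search from $Z$ in $D_u$, for any $u\in Z$. At most $2w$ points of $\beta$ lie beyond them, which leaves $\Oh(1)$ values for $m$.

Number these layers arbitrarily. The letters $e_8,\dots,e_{m-2}$ are determined by $\beta$ and the structure on $X_0$. Indeed, in a tuple with an entry outside $P_6$, any point of $Z$ can stand for the points of $X_0$. There are $\Oh(1)$ choices for the eight other letters, and for the places of the points of $Z$ and of the last points of $\beta$. For each choice, we check by Lemma~\ref{lem:regular} that we have the word of a chain. We then check, in constant time per tuple, that we have an embedding.
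\end{proof}

It remains to locate the foot. In \cite{BBPR10} the first pins are found among the pairs in knight position. Algorithm~\ref{alg:feet} instead cuts the unknown frame by deleting a point, and peels the lower part until few points are left. In it, two points of $Z$ are \emph{equivalent} if no point of $\beta\setminus Z$ separates them in $\beta$.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a simple structure $\beta$ with more than $18w$ points}
\Output{$\Oh(1)$ sets of at most $18w$ points}
choose any set $U$ of $18w$ points\;
\ForEach{triple $(u,y,t)$ of distinct points of $U$}{
$Z\leftarrow$ the largest block of $\beta-y$ that contains $u$ but not $t$\;
\lWhile{$|Z|>18w$}{$Z\leftarrow$ a largest equivalence class of $Z$}
output $Z$\;}
\caption{Locating the feet}\label{alg:feet}
\end{algorithm}

\begin{lem}\label{lem:feet}
Algorithm~\ref{alg:feet} runs in time $\Oh(n^r)$, where $n=|\beta|$. The foot of every frame of $\beta$ is contained in one of the sets it outputs.
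\end{lem}

\begin{proof}
The initial set $Z$ consists of $u$ and the points from which $t$ cannot be reached in the digraph $D_u$ of $\beta-y$. Since $\beta$ is simple, $Z$ shrinks at each round. A point used in one round separates no two points of the later sets $Z$, so each point $z$ needs to be used only once. It is an entry of $\Oh(n^{r-2})$ contexts, and splitting $Z$ according to their values takes time $\Oh(n^{r-1})$. This proves the time bound.

Fix a frame, of length $m$, and identify $\beta$ with its image. The set $U$ meets at least $18$ layers, hence at least eight of $X_7,\dots,X_{m-3}$. So for one of the triples we have $y\in X_l$ with $l\ge7$, $u\in P_{l-2}$, and $t\in X_{l+5}\cup\dots\cup X_{m-3}$. We claim that for this triple, at every stage, there is a $k$ with $5\le k\le l-2$ such that
\begin{equation}\label{eq:inv}
\beta\cap P_k\subseteq Z,\qquad x_{k+4}\notin Z,\qquad Z\cap X_j=\emptyset\quad\text{for } k+5\le j\le m-4 .
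\end{equation}
The lemma follows, since the foot is $\beta\cap P_5$.

Initially we take $k=l-2$. The first condition comes from (L4). Suppose that $Z$ meets some $X_j$ with $l+2\le j\le m-4$. Then Lemma~\ref{lem:spread}, applied to $\beta-y$ with $a=l+1$ and $b=m-2$, gives $t\in Z$, which is false. So the other two conditions hold.

Now assume \eqref{eq:inv} and $|Z|>18w$. The set $Z\setminus P_{k-1}$ lies in the nine layers $X_k,\dots,X_{k+4}$ and $X_{m-3},\dots,X_m$. Thus $|\beta\cap P_{k-1}|>9w\ge|Z\setminus P_{k-1}|$, and in particular $k\ge10$. The points of $\beta\setminus Z$ lie outside $P_k$, so they separate no two points of $P_{k-1}$. Hence the largest class $Z'$ contains $\beta\cap P_{k-1}$, and in particular $x_4$. By (L2), (L3) and Lemma~\ref{lem:local}b, the point $x_{k+3}$ and every point of $X_{k+4}$ are separated from $x_4$ in $\beta$ by $x_{k+4}$ or $x_{k+5}$. These two points lie in $\beta\setminus Z$, because $k+5\le m-5$. So $Z'$ satisfies \eqref{eq:inv} with $k-1$ in place of $k$.
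\end{proof}

\subsection{Recognizing the patterns of an array}

The patterns of an array form a finitely based class by a theorem of Pouzet \cite{Po72}, so they can be recognized in polynomial time. To reach linear time we use iterative compression, a method due to Reed, Smith and Vetta \cite{RSV04}. We insert tuples rather than points, since one new point may bring relations of arity $r-1$ that bear no relation to the current order.

Fix a finite set of colours, and consider colourings of $V^r$, where $V=\{1,\dots,n\}$. A \emph{$k$-representation} of a colouring gives each point a \emph{label} in $\{1,\dots,k\}$ and an integer \emph{position}, so that no two points share both. It also provides a \emph{table}, which gives the colour of each tuple from the labels of its entries and the relative order, with ties, of their positions. We store the points in order of position. The sets of labels at the occupied positions form a word, and the word and the table determine the colouring up to isomorphism. For each $k$ there are finitely many tables.

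\begin{lem}\label{lem:compress}
Fix $k$ and $k'$. Given a $k'$-representation of a colouring, one can compute a $k$-representation of it, or find that none exists, in time $\Oh(n)$.
\end{lem}

\begin{proof}
We may fix the given table. The words whose colouring has a $k$-representation form a language closed under subwords. Write it as a finite union of products, by Theorem~\ref{thm:ideal}. In linear time we either reject, or factorize the given word according to one of these products.

For this product, let $u_M$ be the word obtained by replacing each $\{\varepsilon,a\}$ by $a$, and each $\Sigma^*$ by $M$ copies of a word that lists $\Sigma$. The points coming from the factors $\{\varepsilon,a\}$ are called \emph{fixed}. Any other point is described by its copy number $t\le M$ and its \emph{kind}, which records its factor, letter and label. Every $u_M$ lies in the product, so its colouring has a $k$-representation.

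Colour each pair $t<t'$ by the new labels, and the relative order of the new positions, of the fixed points and the points with copy number $t$ or $t'$. A homogeneous set of size $M'$ induces a copy of $u_{M'}$. By Ramsey's theorem, arbitrarily long words $u_{M'}$ therefore have a $k$-representation given by a \emph{rule} of the following form. The new label of a point depends only on its kind. The comparison of two new positions depends only on the two kinds and on the comparison of the two copy numbers. (Each fixed point is a kind of its own, with no copy number.) There are finitely many rules and new tables. So one choice works for infinitely many $M'$, and by restriction for all. We store one such choice for each product.

The given word is a subword of $u_n$: send the $t$-th letter matched by a factor $\Sigma^*$ to the $t$-th copy. The rule then provides its new labels, and compares new positions in constant time. On each kind, the new position is a monotone function of the copy number. So the new order is obtained by merging $\Oh(1)$ sorted lists.
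\end{proof}

\begin{lem}\label{lem:array}
For a fixed array $G$, one can decide in time $\Oh(n^r)$ whether a structure $\beta$ on $n$ points is a pattern of $G$.
\end{lem}

\begin{proof}
Encode $\beta$ by the colouring $c$ that maps $(v_1,\dots,v_r)$ to the list of the values $R(v_1,\dots,v_j)$, where $R$ ranges over $\tau$ and $j$ is its arity. If $\beta$ is a pattern of $G$, then $c$ has a $k_0$-representation, where $k_0$ is the width of $G$. Put $k=3^{r-1}k_0$.

For $p\in V^{r-1}$, let $c_p$ agree with $c$ on the tuples whose first $r-1$ entries are lexicographically at most $p$, and give a new colour, blank, to all others. If $c$ has a $k_0$-representation, then $c_p$ has a $k$-representation: add to the label of each point its comparisons, as an integer, with $p_1,\dots,p_{r-1}$.

Start from the blank colouring, and treat the $p\in V^{r-1}$ in lexicographic order. Suppose that we have a $k$-representation of the previous colouring. Add to the label of each point $v$ the colour $c(p,v)$ and the set $\{i:p_i=v\}$. The new labels tell whether a tuple begins with $p$ and, if so, give its colour. We thus obtain in time $\Oh(n)$ a representation of $c_p$ with a bounded number of labels. Lemma~\ref{lem:compress} either turns it into a $k$-representation, or shows that $\beta$ is not a pattern of $G$.

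After $n^{r-1}$ steps we have a $k$-representation of $c$. For its table, the words that describe patterns of $G$, together with the empty word, are closed under subwords. By Theorem~\ref{thm:ideal}, a fixed automaton finishes the test.
\end{proof}

We can now state the main result.

\begin{theo}\label{thm:main}
For every finite relational signature there is an algorithm which, given a finite set $B$ of simple structures, decides in time $\Oh(\|B\|)$ whether $\Av(B)$ contains finitely many simple structures.
\end{theo}

\begin{proof}
The class contains all patterns of an array $G$ exactly when no element of $B$ is a pattern of $G$. By Theorem~\ref{thm:factor}, it contains arbitrarily long chains exactly when infinitely many canonical words have no factor in $\bigcup_{\beta\in B}E(\beta)$. So Algorithm~\ref{alg:main} is correct by Theorem~\ref{thm:unavoidable}.

Its loop takes time $\Oh(\|B\|)$ by Lemma~\ref{lem:array}. Each $\beta\in B$ has $\Oh(1)$ candidate feet, by Lemma~\ref{lem:feet}, or trivially if $|\beta|\le18w$. By Lemmas~\ref{lem:foot} and~\ref{lem:canonical}, $E(\beta)$ then consists of $\Oh(1)$ words of length $\Oh(|\beta|)$, and is computed in time $\Oh(|\beta|^r)$. We complement the automaton of Theorem~\ref{thm:ac} and take its product with the fixed automaton for canonical words. The result has linear size. Its language is infinite if and only if some cycle lies on a path from the initial state to a final state, and this is tested in linear time.
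\end{proof}

\begin{rem}\label{rem:perm}
A permutation written as a word is shorter than its tables. With this encoding, time $\Oh(\sum_{\pi\in B}|\pi|)$ follows by combining known results. The test for proper pin-permutations in \cite[Lemma~4.2]{BBPR10} is already linear. The other tests in \cite{BBPR10} ask whether elements of $B$ contain fixed patterns of length at most $4$, and Guillemot and Marx \cite{GM14} decide the containment of any fixed pattern in linear time.
\end{rem}

\section{Classes that are not wreath-closed}\label{sec:general}

Now let $B$ be any finite set of structures. A pattern that is not simple may occur in a chain in several distant pieces. As in \cite{BCJO19} for graphs, avoiding it amounts to eventually avoiding one piece of each decomposition. We show that polynomially many decompositions suffice.

An \emph{extension} of $\beta$ is a structure obtained by adding a point $o$, subject to the following condition. For some point $p$ and some set $D$ of at most $2w$ points of $\beta$, replacing $o$ by $p$ preserves the value of every tuple with an entry in $\beta\setminus D$. The extensions of $\beta$ can be listed in polynomial time.

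Given an extension, order the strongly connected components $K_1,\dots,K_q$ of its digraph $D_o$ so that each $Y_j=\{o\}\cup K_1\cup\dots\cup K_j$ is a block. Its \emph{pieces} are the structures $K_j\cup\{o\}$. An arc inside $K_j$ comes from a context with entries in $Y_j$, and the entries in $Y_{j-1}$ may be replaced by $o$. So the only blocks of a piece that contain $o$ are $\{o\}$ and the whole piece.

A chain \emph{displays} a piece if the piece embeds in it with $o$, and no other point, sent to $X_0$. A \emph{selection} for $B$ is a set of pieces of extensions of elements of $B$ that includes at least one piece of each such extension.

\begin{lem}\label{lem:selection}
Consider the statement: for some selection, there are arbitrarily long chains that display none of its pieces. It holds if $\Av(B)$ contains arbitrarily long chains. It implies that $\Av(B)$ has infinitely many simple members.
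\end{lem}

\begin{proof}
If $\Av(B)$ contains arbitrarily long chains, K\"onig's lemma gives an infinite layered structure $A$ such that every $A[1,b]$ is a chain in $\Av(B)$. Call a piece \emph{recurrent} if for every $a$ it is displayed by some $A[a,b]$.

Suppose that all pieces of an extension of $\beta\in B$ are recurrent. Display them one after another, leaving an unused layer between the images of $K_{j-1}$ and $K_j$. Consider a tuple of $\beta$ whose last component is $K_j$. Its entries in earlier components may be replaced by $o$, because $Y_{j-1}$ is a block. Their images may be replaced by any point of $X_0$, by Lemma~\ref{lem:local}a. So we have embedded $\beta$ in $A$, a contradiction. The non-recurrent pieces therefore form a selection, and for large $a$ no $A[a,b]$ displays one of them.

Next, let $A$ be a chain in which $A-X_0$ contains a copy $S$ of some $\beta\in B$. Take $o\in X_0$, a point $p\in S$ in the lowest layer $X_i$ meeting $S$, and $D=S\cap P_{i+1}$. By Lemma~\ref{lem:local}a, $S\cup\{o\}$ is an extension of $\beta$, and $A$ displays all its pieces. Consequently, if $A$ displays no piece of a selection, then $A-X_0\in\Av(B)$. Remark~\ref{rem:chain} concludes the proof.
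\end{proof}

\begin{theo}\label{thm:conp}
Let the finite signature contain a symbol of arity at least $2$. Deciding, for an arbitrary finite set $B$, whether $\Av(B)$ contains finitely many simple structures is coNP-complete.
\end{theo}

\begin{proof}
\emph{Membership.} Arrays are handled by Lemma~\ref{lem:array}, which does not assume simplicity. By Theorem~\ref{thm:unavoidable} and Lemma~\ref{lem:selection}, it remains to guess a selection and check in polynomial time that arbitrarily long chains display none of its pieces.

Let a chain $A$ display a piece $J$. Let $X_i$ and $X_j$ be the lowest and highest layers that meet the image of $J-o$. The image contains $X_l$ for $i+2\le l\le j-2$. Otherwise (L4) would give a proper block of $J$ containing $o$ and another point. So $A[\max(i-1,1),\max(j,2)]$ is a frame of $J$ whose embedding displays $J$.

Applying Lemma~\ref{lem:foot} to all sets of at most $6w$ points, we list all such frames $Q$ in polynomial time. By Lemma~\ref{lem:canonical}, a chain displays $J$ if and only if its canonical words have a factor in one of the sets $W(Q)$. The automaton test of Theorem~\ref{thm:main} now applies.

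\emph{Hardness.} Let $R$ have arity at least $2$. By excluding a fixed finite set of patterns, we require that the other relations are empty and that $R$ holds only on tuples $(x,y,\dots,y)$. For $x\ne y$ such a tuple is an arc $x\to y$. A point $x$ carries the letter $1$ if $R(x,\dots,x)$ holds, and $0$ otherwise. We also require that in-degrees and out-degrees are at most $1$.

Unions of connected components are blocks, so a simple structure with at least three points is a directed path or cycle. Conversely, a block with at least two points contains the neighbours of all its points, so directed paths are simple. Hence there are infinitely many simple members exactly when there are arbitrarily long paths. We identify paths with binary words.

Take a $3$-CNF formula on $p$ variables, and number the two literals of the $i$-th variable $2i-1$ and $2i$. Exclude in addition:
\begin{itemize}
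\item the paths $11$ and $0^{2p+1}$;
\item the paths $10^g10^h1$, for all literals $g,h$ such that the variable of $h$ is not the cyclic successor of the variable of $g$;
\item for each clause, the disjoint union of the three paths $10^g1$, where $g$ ranges over the negations of its literals.
\end{itemize}
If $g_1,\dots,g_p$ are the true literals of a satisfying assignment, then all powers of $10^{g_1}\cdots10^{g_p}$ lie in the class. Conversely, a long path of the class has many disjoint, non-adjacent factors $10^{g_1}\cdots10^{g_p}1$, each spelling an assignment. If the path is long enough, three of them spell the same assignment. This assignment satisfies every clause, since otherwise the three factors would supply the three components of an excluded pattern. So the class has finitely many simple members if and only if the formula is unsatisfiable.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} remains true for $\Av(B_0\cup B)$, where $B_0$ is any fixed finite set and the input $B$ consists of simple structures. Test the arrays against $B_0\cup B$. Then try each of the finitely many selections for $B_0$, adding its factors to $\bigcup_{\beta\in B}E(\beta)$. The proof of Lemma~\ref{lem:selection} applies unchanged to chains that avoid $B$. This covers, for instance, the substitution-closed classes of Cayley permutations studied by Cerbai and Claesson \cite{CC26}.
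\end{rem}

\paragraph*{Open problem}
The constants in Theorem~\ref{thm:main} are very large, and the finite data used in Lemmas~\ref{lem:compress} and~\ref{lem:array} are only shown to exist. It would be useful to have a practical algorithm, and one that is linear for compact encodings such as the adjacency lists of sparse graphs.

\end{document}
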